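\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Ground states and global dynamics for quadratic Schr\"odinger systems]{Uniqueness of the ground state and global dynamics at and above it for quadratic Schr\"odinger systems}
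\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-wave Schr\"odinger system, which contains the two-component quadratic system. We prove that its stationary problem has exactly one positive solution up to translation, and that this solution is nondegenerate, for all positive dispersion coefficients and frequencies in dimensions one to five. The proof covers any number of waves in the subcritical range. In five dimensions we then classify the solutions at the level of the ground state. The scattering part needs neither radial symmetry nor mass resonance. We also show that radial solutions slightly above this level scatter, blow up or are trapped near the ground state, and that all nine combinations in the two time directions occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The subject of this paper is the three-wave Schr\"odinger system
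\begin{equation}\tag{NLS}
\begin{cases}
i\partial_tu_1+\kappa_1\Delta u_1=-u_3\overline{u_2},\\
i\partial_tu_2+\kappa_2\Delta u_2=-u_3\overline{u_1},\\
i\partial_tu_3+\kappa_3\Delta u_3=-u_1u_2,
\end{cases}
\qquad (t,x)\in\R\times\R^d,
\end{equation}
where $1\le d\le5$ and $\kappa_1,\kappa_2,\kappa_3>0$. It describes Raman amplification in a plasma \cite{CCO} and frequency mixing in quadratic optical media. If $\kappa_1=\kappa_2=1$ and $\kappa_3=\kappa$, the substitution $(u_1,u_2,u_3)=(\sqrt2u,\sqrt2u,2v)$ gives the two-component system
\begin{equation}\label{two}
i\partial_tu+\Delta u=-2v\overline u,\qquad i\partial_tv+\kappa\Delta v=-u^2.
\end{equation}
The system (NLS) is Galilean invariant under the mass resonance condition
\begin{equation}\tag{MR}
\kappa_3^{-1}=\kappa_1^{-1}+\kappa_2^{-1},
\end{equation}
which reads $\kappa=\frac12$ for \eqref{two}. Fix $\omega_1,\omega_2>0$ and put $\omega_3=\omega_1+\omega_2$. For real $Q$, the function $e^{i\omega t}Q:=(e^{i\omega_jt}Q_j)_{j}$ solves (NLS) exactly when
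\begin{equation}\tag{gNLS}
-\kappa_j\Delta Q_j+\omega_jQ_j=Q_kQ_l,\qquad\{j,k,l\}=\{1,2,3\}.
\end{equation}

Hayashi--Ozawa--Tanaka \cite{HOT} constructed ground states for \eqref{two}. For $d=5$ and $\kappa=\frac12$, Hamano \cite{H} proved that a solution below the ground state either scatters, or blows up or grows up, according to the sign of the virial functional. For other $\kappa$, radial solutions were treated by Hamano--Inui--Nishimura \cite{HIN} and Inui--Kishimoto--Nishimura \cite{IKN}, and Inui--Nishimura \cite{IN} recently proved scattering without symmetry. Noguera--Pastor \cite{NP1,NP2} studied more general quadratic systems. These five-dimensional results concern solutions strictly below the ground state.

For the single equation more is known. Duyckaerts--Roudenko \cite{DR} classified the solutions at the level of the ground state (see also Gustafson--Inui \cite{GI}), and Nakanishi--Schlag \cite{NS} described radial solutions slightly above it. Both theories rest on the uniqueness and nondegeneracy of the ground state \cite{K,W}. Threshold results for systems were obtained by Campos--Pastor \cite{CP} and Ardila--Cely--Meng \cite{ACM}, in cases where the components of the ground state are multiples of one scalar profile.

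For (gNLS) there is no such reduction unless the three ratios $\omega_j/\kappa_j$ are equal. If two of them are equal, positive solutions solve the stationary problem of \eqref{two}. For that problem uniqueness was proved by Lopes \cite{L} for $d=1$ and by Zhao--Zhao--Shi \cite{ZZS} in some further cases. Very recently Chen--Wang \cite{CW} proved uniqueness and nondegeneracy among all its positive solutions. With two components, one unknown can be eliminated, which leaves a single Hartree equation. This is not possible when the three ratios are distinct, and to our knowledge uniqueness and nondegeneracy for general parameters were open.

We solve this problem for all parameters and for any number of waves. We then carry the dichotomy of \cite{H} up to the level of the ground state and beyond it. The dynamical results at and above this level are new already for \eqref{two} with $\kappa=\frac12$.

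\subsection{Definitions and main results}

Let $\cH=H^1(\R^d;\mathbb C^3)$ and $U(t)=\operatorname{diag}(e^{i\kappa_jt\Delta})$. From now on $u=(u_1,u_2,u_3)$.

\begin{definition}[Scattering, blowing-up, growing-up]
Let $u$ be a solution with maximal lifespan $(T_*,T^*)$. It \emph{scatters forward} if $T^*=\infty$ and $U(-t)u(t)$ converges in $\cH$ as $t\to\infty$. It \emph{blows up forward} if $T^*<\infty$. It \emph{grows up forward} if $T^*=\infty$ and $u(t)$ is unbounded in $\cH$ as $t\to\infty$. The backward notions are analogous.
\end{definition}

\begin{definition}
For $u\in\cH$ we set
\begin{gather*}
M(u)=\sum_j\omega_j\|u_j\|_{L^2}^2,\qquad K(u)=\sum_j\kappa_j\|\nabla u_j\|_{L^2}^2,\qquad P(u)=\re\int u_1u_2\overline{u_3}\,dx,\\
E=K-2P,\qquad I=\tfrac12(M+E),\qquad p(u)=\sum_j\im(\overline{u_j}\nabla u_j),\qquad\widetilde P(u)=\int p(u)\,dx.
\end{gather*}
We regard $\cH$ as a real Hilbert space with norm $\|u\|^2=K(u)+M(u)$ and scalar product $(\cdot,\cdot)$.
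\end{definition}

Our first result concerns the $N$-wave system
\begin{equation}\label{ell}
-\Delta\phi_j+a_j\phi_j=\prod_{k\ne j}\phi_k\quad\text{in }\R^d,\qquad j=1,\dots,N,
\end{equation}
and its linearized operator
\[
(L_+h)_j=(-\Delta+a_j)h_j-\sum_{k\ne j}c_{jk}h_k,\qquad c_{jk}=\prod_{l\ne j,k}\phi_l.
\]
We call $\phi$ positive if all its components are positive.

\begin{theorem}[Uniqueness and nondegeneracy]\label{T1}
Let $N\ge3$, $d\ge1$, $(d-2)N<2d$ and $a_1,\dots,a_N>0$. Up to translation, \eqref{ell} has exactly one positive solution $\phi\in H^1(\R^d;\R^N)$, and it is radial. The operator $L_+$ has exactly one negative eigenvalue, counted with multiplicity, and
\[
\ker L_+=\operatorname{span}\{\partial_1\phi,\dots,\partial_d\phi\}.
\]
\end{theorem}

Take $N=3$ and $a_j=\omega_j/\kappa_j$. Then $Q_j=\sqrt{\kappa_k\kappa_l}\,\phi_j$ is the unique positive radial solution of (gNLS). We call it the ground state, and we put
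\[
\cO=\{(e^{i\theta_1}Q_1,e^{i\theta_2}Q_2,e^{i(\theta_1+\theta_2)}Q_3)(\cdot-y):\theta_1,\theta_2\in\R,\ y\in\R^d\},\qquad\rho(u)=\inf_{q\in\cO}\|u-q\|.
\]
In low dimensions, the stability of the set of ground states (see \cite{NP1}) becomes the stability of a single standing wave.

\begin{corollary}[Orbital stability]\label{stab}
Let $d\le3$. For every $\eta>0$ there is $\gamma>0$ such that $\rho(u(0))<\gamma$ implies $\rho(u(t))<\eta$ for all $t\in\R$.
\end{corollary}

In the next three theorems $d=5$. By the \emph{symmetries} we mean translations in space and time, the phase rotations above, the scaling $\lambda^2u(\lambda^2t,\lambda x)$ and the time reversal $\overline{u}(-t,x)$. The products $ME$ and $MK$ are scale invariant. Every nonzero solution can be rescaled so that $M(u)=M(Q)$, and we then call it \emph{normalized}.

\begin{theorem}[Special solutions]\label{T2}
There are normalized radial solutions $Q^-$ and $Q^+$ with
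\[
E(Q^\pm)=E(Q),\qquad K(Q^-(t))<K(Q)<K(Q^+(t)),\qquad\|Q^\pm(t)-e^{i\omega t}Q\|\le Ce^{-ct}\quad(t\ge0)
\]
for some $c,C>0$. The solution $Q^-$ scatters backward and $Q^+$ blows up backward.
\end{theorem}

\begin{theorem}[Dynamics up to the ground state]\label{T3}
Let $u$ be a solution with $u(0)=u_0\ne0$ and $M(u_0)E(u_0)\le M(Q)E(Q)$.
\begin{itemize}
\item[(1)] If $M(u_0)K(u_0)<M(Q)K(Q)$, then $u$ scatters in both time directions or equals $Q^-$ up to the symmetries.
\item[(2)] If $M(u_0)K(u_0)=M(Q)K(Q)$, then $u$ equals $e^{i\omega t}Q$ up to the symmetries.
\item[(3)] Suppose that $M(u_0)K(u_0)>M(Q)K(Q)$ and that $u$ is not $Q^+$ up to the symmetries. If $u_0$ is radial, then $u$ blows up in both time directions. If (MR) holds, then $u$ blows up or grows up in each time direction, and it blows up in both if also $xu_0\in L^2$.
\end{itemize}
\end{theorem}

\begin{theorem}[Dynamics above the ground state]\label{T4}
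For every small $\eta>0$ there is $\eps>0$ such that each normalized radial solution with $E(u)<E(Q)+\eps^2$ has exactly one of the following behaviors.
\begin{itemize}
\item[(S)] It scatters forward.
\item[(B)] It blows up forward.
\item[(T)] It is trapped: $T^*=\infty$ and $\rho(u(t))<\eta$ for all large $t$.
\end{itemize}
The same holds backward in time, and all nine combinations occur.
\end{theorem}

\begin{remark}
If $\kappa_1=\kappa_2$ and $\omega_1=\omega_2$, then $Q^\pm$ and the nine examples can be taken with $u_1=u_2$. Hence Theorems \ref{T2}--\ref{T4} hold for \eqref{two} with any $\kappa>0$. We do not determine the asymptotics of trapped solutions above the ground state. Nor do we exclude growing-up for general data, as Yang \cite{Y} has done below the ground state for the single cubic equation.
\end{remark}

\subsection{Organization of the paper}

Section 2 collects standard tools, and Section 3 proves Theorem \ref{T1}. Section 4 gives the variational estimates, proves Corollary \ref{stab} and constructs $Q^\pm$. Theorems \ref{T2} and \ref{T3} are proved in Sections 5 and 6, and Theorem \ref{T4} in Section 7.

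We outline the proof of Theorem \ref{T1}. We split the quadratic form of $L_+$ so that its radial part is governed by one operator on scalar functions, and this operator preserves the cone of nonincreasing functions. If $L_+$ had a second nonpositive radial direction, we would obtain an eigenfunction $h$ for which all $h_j/\phi_j$ are nonincreasing. We test it against the generator of scaling, as is done for the single equation in \cite{W,CGNT}. To conclude we need the sign of $\int\phi_jh_j$. This would be clear if the potentials $-\Delta\phi_j/\phi_j$ were decreasing, but we have no such information. Instead we show that each $\phi_j$ is a superposition of Gaussians, and we derive the sign from an inequality of Fortuin--Kasteleyn--Ginibre type \cite{FKG}. Complete monotonicity already appears in \cite{CW}, which suggested its use here. Uniqueness then follows by continuation, in the manner of Frank--Lenzmann \cite{FL}.

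The dynamical part follows the schemes of Kenig--Merle \cite{KM} and of \cite{DR,GI,NS}. The virial identity orthogonal to the momentum and its positivity are taken from \cite{IN}, where the first idea is credited to Pausader.

\section{Preliminaries}

\subsection{Small data scattering and long time perturbation}

For $d\le5$, (NLS) is locally well-posed in $\cH$, with an existence time depending only on $\|u_0\|$, and $M$, $E$ and $\widetilde P$ are conserved \cite{HOT,NP1}. The solution is obtained by contraction and the nonlinearity $f(u)=(u_3\overline{u_2},u_3\overline{u_1},u_1u_2)$ is a polynomial, so the flow map is smooth.

Let $d=5$, $S(J)=L^6(J;L^3)$ and $\mathcal DF=i\int_0^tU(t-s)F(s)\,ds$. The dispersive, Strichartz and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{lin}
\|U(t)g\|_{L^3}\lesssim|t|^{-\frac56}\|g\|_{L^{3/2}},\qquad\|U(t)g\|_{S(\R)}\lesssim\|g\|,\qquad\|\mathcal DF\|_{S}\lesssim\|F\|_{L^3L^{3/2}}.
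\end{equation}
The next two propositions are standard; see \cite{FXC} for the single equation and \cite{H,HIN} for \eqref{two}. Their proofs use the linear estimates for each component and the bilinearity of $f$. They do not depend on the number of components or on the values of $\kappa_j$.

\begin{proposition}\label{cauchy}
Write $S=S([0,\infty))$.
\begin{itemize}
\item[(1)] A solution scatters forward if and only if $\|u\|_{S([0,T^*))}<\infty$. For every $g\in\cH$ there is a solution, defined for large $t$, with $U(-t)u(t)\to g$.
\item[(2)] If $\|U(t)u_0\|_S$ is small, then $\|u\|_S\le2\|U(t)u_0\|_S$.
\item[(3)] For every $B>0$ there is $\gamma>0$ with the following property. If $u_0\in\cH$, $\|\tilde u\|_S\le B$ and $\|\tilde u-U(t)u_0-\mathcal Df(\tilde u)\|_S\le\gamma$, then the solution with data $u_0$ scatters forward.
\end{itemize}
\end{proposition}

\subsection{Linear profile decomposition}

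\begin{proposition}\label{profile}
Let $\{g_n\}$ be bounded in $\cH$. Along a subsequence there are $\varphi^j\in\cH$ and $(t_n^j,x_n^j)$ such that, for every $J$,
\[
g_n=\sum_{j\le J}U(-t_n^j)\varphi^j(\cdot-x_n^j)+r_n^J,\qquad\lim_{J\to\infty}\limsup_{n\to\infty}\|U(t)r_n^J\|_{S(\R)\cap L^\infty L^3}=0.
\]
For each $j$, either $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, and $U(t_n^j)g_n(\cdot+x_n^j)\rightharpoonup\varphi^j$. For $j\ne k$ we have $|t_n^j-t_n^k|+|x_n^j-x_n^k|\to\infty$. Moreover,
\[
\lim M(g_n)\ge\sum_jM(\varphi^j),\qquad\lim K(g_n)\ge\sum_jK(\varphi^j),\qquad\lim P(g_n)=\sum_{j:\,t_n^j\equiv0}P(\varphi^j).
\]
\end{proposition}

\subsection{Localized virial identity}

For a smooth compactly supported vector field $X$, integration by parts gives $\frac d{dt}\int X\cdot p(u)\,dx=\cV_X(u)$, where
\begin{equation}\label{vir}
\cV_X(u)=\sum_j\kappa_j\int\Big(2\re\sum_{m,n}\partial_mX_n\,\partial_m\overline{u_j}\,\partial_nu_j-\tfrac12(\Delta\dv X)|u_j|^2\Big)-\int(\dv X)\re(u_1u_2\overline{u_3}).
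\end{equation}
Since $p$ vanishes along standing waves, $\cV_X=0$ on $\cO$. By approximation this remains true whenever the derivatives of $X$ are bounded. For $d=5$ we write $G=\cV_x=2K-5P$.

Fix a smooth radial $\chi\ge0$ such that $\chi=r^2/2$ for $r\le1$, $\chi''\le1$, and $\chi$ is constant for large $r$. Put $\chi_R=R^2\chi(\cdot/R)$ and $Y_R=\nabla\chi_R-x$. For $R\ge1$, the derivatives of $Y_R$ are bounded uniformly in $R$ and vanish for $|x|\le R$. Also $\nabla Y_R\le0$ as a matrix. Therefore
\begin{equation}\label{ext}
\cV_{\nabla\chi_R}=G+\cV_{Y_R},\qquad\cV_{Y_R}(u)\le CR^{-2}M(u)+C\|u\|_{L^3(|x|>R)}^3.
\end{equation}

\section{Uniqueness of the ground state}

In this section $\phi$ is an arbitrary positive $H^1$ solution of \eqref{ell}. By elliptic regularity and comparison, it is smooth and decays exponentially together with all its derivatives. The system is cooperative and fully coupled. Hence, by the method of moving planes \cite{BS}, after a translation all $\phi_j$ are radial and $\phi_j'(r)<0$ for $r>0$. We put $W=\prod_j\phi_j$.

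\subsection{Complete monotonicity}

For an integer $m\ge1$, let $L_m=L_++m(m+d-2)r^{-2}$, acting on functions of $r$. Let $q_m$ be its quadratic form in $L^2(r^{d-1}dr)$, defined on the form closure of $C_c^\infty((0,\infty);\R^N)$.

\begin{lemma}\label{sector}
We have $q_1\ge0$, with equality only on multiples of $\phi'$. If $m\ge2$ and $g\ne0$, then $q_m(g)>0$.
\end{lemma}

\begin{proof}
The positive vector $z=-\phi'$ satisfies $L_1z=0$. For compactly supported $g$, write $g_j=z_j\xi_j$. Integration by parts gives
\[
q_1(g)=\int_0^\infty\Big(\sum_jz_j^2(\xi_j')^2+\sum_{j<k}c_{jk}z_jz_k(\xi_j-\xi_k)^2\Big)r^{d-1}dr.
\]
By Fatou's lemma this holds with $\ge$ on the form domain, which proves the first claim. The second follows from $L_m-L_1=(m-1)(m+d-1)r^{-2}$.
\end{proof}

\begin{lemma}\label{CM}
There are positive measures $\nu_j$ on $(0,\infty)$, with finite moments of all orders $m\ge0$, such that $\phi_j(x)=\int e^{-s|x|^2}d\nu_j(s)$.
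\end{lemma}

\begin{proof}
Let $D=-r^{-1}\partial_r=-2\,d/d(r^2)$. It is a derivation on smooth radial functions. If $\Delta_d$ denotes the radial Laplacian in dimension $d$, then
\[
D\Delta_d=\Delta_{d+2}D,\qquad r^m\Delta_{d+2m}\,y=\big(\Delta_d-m(m+d-2)r^{-2}\big)(r^my).
\]
We show by induction that $D^m\phi_j\ge0$ for all $j$. This is known for $m=0,1$. Let $m\ge2$ and $z=r^mD^m\phi$. Applying $D^m$ to \eqref{ell}, we find that each component of $r^{-m}L_mz$ is a sum of products of functions $D^i\phi_k$ with $i<m$. Thus $L_mz\ge0$.

The vector $z$ is $O(r^2)$ at the origin and decays exponentially, so its negative part $z^-$ lies in the form domain. Testing with $z^-$ and using $c_{jk}\ge0$, we get $q_m(z^-)\le0$. Hence $z^-=0$ by Lemma \ref{sector}.

Bernstein's theorem now gives the representation. The moments are finite because $\phi_j$ is smooth at the origin, and $\nu_j$ has no atom at $s=0$ because $\phi_j$ decays.
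\end{proof}

\subsection{A correlation inequality}

\begin{lemma}\label{corr}
Let $\mu_j=\|\nabla\phi_j\|_{L^2}^2/\|\phi_j\|_{L^2}^2$. For every $R>0$,
\[
H_j(R):=\int_{|x|<R}\big(W-(a_j+\mu_j)\phi_j^2\big)dx=\int_{|x|<R}(-\Delta\phi_j-\mu_j\phi_j)\phi_j\,dx>0.
\]
\end{lemma}

\begin{proof}
Write $\sigma=s+t$ and $g(s,t)=2d\,st/\sigma$. By Lemma \ref{CM} and symmetry in $(s,t)$,
\begin{align*}
-\phi_j\Delta\phi_j&=\iint\big(d\cdot\sigma-2(s^2+t^2)|x|^2\big)e^{-\sigma|x|^2}\,d\nu_j(s)\,d\nu_j(t)\\
&=\iint\Big(g\,e^{-\sigma|x|^2}+\frac{s^2+t^2}\sigma\dv\big(xe^{-\sigma|x|^2}\big)\Big)\,d\nu_j(s)\,d\nu_j(t).
\end{align*}
The divergence term has a positive integral over $|x|<R$. Let $\mathbb E$ be the expectation for the probability measure proportional to $(s+t)^{-d/2}d\nu_j(s)d\nu_j(t)$, and let
\[
\gamma(s,t)=\int_{|x|<R}e^{-\sigma|x|^2}dx\Big/\int_{\R^d}e^{-\sigma|x|^2}dx.
\]
Computing the Gaussian integrals, we obtain
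\[
\mu_j=\mathbb Eg,\qquad\int_{|x|<R}\phi_j^2=\|\phi_j\|_{L^2}^2\,\mathbb E\gamma,\qquad-\int_{|x|<R}\phi_j\Delta\phi_j>\|\phi_j\|_{L^2}^2\,\mathbb E(g\gamma).
\]
It remains to prove $\mathbb E(g\gamma)\ge\mathbb Eg\,\mathbb E\gamma$.

Both $g$ and $\gamma$ increase in each variable. By Chebyshev's inequality in $t$,
\[
\mathbb E(g\gamma\mid s)\ge\mathbb E(g\mid s)\,\mathbb E(\gamma\mid s).
\]
For $s<s'$, the density of the conditional law of $t$ given $s'$ with respect to the one given $s$ is a multiple of $((s+t)/(s'+t))^{d/2}$, which increases in $t$. Hence $\mathbb E(g\mid s)$ and $\mathbb E(\gamma\mid s)$ are nondecreasing in $s$. Chebyshev's inequality in $s$ finishes the proof.
\end{proof}

\subsection{Nondegeneracy}

\begin{proposition}\label{nondeg}
For every positive solution $\phi$, the operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1\phi,\dots,\partial_d\phi$.
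\end{proposition}

\begin{proof}
On spherical harmonics of degree $m\ge1$ (on odd functions if $d=1$, with $m=1$), $L_+$ acts as $L_m$. By Lemma \ref{sector}, it suffices to show that on radial functions $L_+$ has one negative direction and no kernel. All functions below are radial.

\emph{Step 1. Splitting of the form.} Let $V_j=W/\phi_j^2$. Since $\phi_j>0$ solves $(-\Delta+a_j-V_j)\phi_j=0$, we have $\int V_jg^2\le\int(|\nabla g|^2+a_jg^2)$ for $g\in H^1$. Hence the forms
\[
\cA(h)=\sum_j\int\big(|\nabla h_j|^2+(a_j+V_j)h_j^2\big),\qquad\cB(h)=\int W(\Sigma h)^2,\quad\text{where }\Sigma h=\sum_j\frac{h_j}{\phi_j},
\]
are bounded on $H^1$. Expanding the square gives $\langle L_+h,h\rangle=\cA(h)-\cB(h)$. Let
\[
Z=\{(b_j\phi_j)_j:b\in\R^N\},\qquad X=\Big\{h\in H^1:\int W\frac{h_j}{\phi_j}=0\text{ for all }j\Big\}.
\]
These spaces are complementary. They are orthogonal for $\cB$, and also for $\cA$, because $(-\Delta+a_j+V_j)\phi_j=2W/\phi_j$. On $Z$ the form $\cA-\cB$ equals $\big(2|b|^2-(\sum_jb_j)^2\big)\int W$. As $N\ge3$, it is nondegenerate there, with one negative direction. It therefore suffices to prove that
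\[
\lambda:=\inf\{\cA(h):h\in X,\ \cB(h)=1\}>1.
\]
Suppose instead that $\lambda\le1$. Clearly $\lambda>0$. We have
\[
(\cA-\lambda\cB)(h)=\sum_j\int\big(|\nabla h_j|^2+a_jh_j^2+(1-\lambda)V_jh_j^2\big)-\lambda\sum_{j\ne k}\int c_{jk}h_jh_k.
\]
The first sum is the square of a norm equivalent to that of $H^1$, and the second is weakly continuous. So a weak limit of a minimizing sequence is nonzero, and the infimum is attained.

\emph{Step 2. A monotone minimizer.} Give $X$ the scalar product $\cA$. Let $L_0^2$ be the space of $F\in L^2(Wdx)$ with $\int WF=0$. The operator $\Sigma:X\to L_0^2$ attains its norm $\lambda^{-1/2}$. Thus $T=\Sigma\Sigma^*$ satisfies $0\le\lambda T\le1$, and $\lambda T$ has the eigenvalue $1$. We have $\Sigma^*F=(\phi_j\eta_j)_j$, where $\phi_j\eta_j\in H^1$ solves $(-\Delta+a_j+V_j)(\phi_j\eta_j)=WF/\phi_j$, that is,
\begin{equation}\label{eta}
-\dv(\phi_j^2\nabla\eta_j)+2W\eta_j=WF.
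\end{equation}
Indeed, testing with $\phi_j$ shows that $\int W\eta_j=0$, so this vector belongs to $X$.

We claim that $\eta_j$ is nonincreasing if $F$ is. By \eqref{eta},
\[
\Phi(r):=r^{d-1}\phi_j^2\eta_j'=\int_0^rW(2\eta_j-F)s^{d-1}ds,
\]
and $\Phi$ vanishes at $0$ and at $\infty$. Suppose that $(r_1,r_2)$ is a component of $\{\Phi>0\}$. Then $2\eta_j-F$ is increasing on it. Since $\Phi(r_1)=0$, this function is positive at points arbitrarily near $r_1$, and hence on the whole interval. This contradicts $\Phi(r_2)=0$ and proves the claim.

So $T$ preserves the closed cone of nonincreasing elements of $L_0^2$. The span of this cone is dense, because the cone contains $1_{\{|x|<R\}}$ minus its mean for each $R$. By the spectral theorem, $(\lambda T)^n$ converges strongly to the nonzero projection onto $\ker(1-\lambda T)$. This kernel therefore contains a nonincreasing $F\ne0$. Put $h=\lambda\Sigma^*F$ and $\zeta_j=h_j/\phi_j$. Then all $\zeta_j$ are nonincreasing, $\sum_j\zeta_j=F$, and
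\begin{equation}\label{EL}
\cA(h,g)=\lambda\cB(h,g)\quad\text{for all }g\in H^1.
\end{equation}
By elliptic regularity $h$ is smooth.

\emph{Step 3. Scaling.} Let $\Lambda\phi=\frac2{N-2}\phi+x\cdot\nabla\phi$. Differentiating the scaling of \eqref{ell} gives $(L_+\Lambda\phi)_j=-2a_j\phi_j$. By \eqref{EL},
\begin{equation}\label{key}
-2\sum_ja_j\int\phi_j^2\zeta_j=(\lambda-1)\cB(h,\Lambda\phi).
\end{equation}
Since $W\,\Sigma\Lambda\phi=\frac{2N}{N-2}W+x\cdot\nabla W$ and $\int WF=0$,
\[
\cB(h,\Lambda\phi)=\int F\dv(xW)=-\int W\,x\cdot\nabla F\ge0.
\]
Here the boundary terms vanish along a sequence of radii, because $|x|WF\in L^1$. So the right side of \eqref{key} is nonpositive.

On the other hand, $\int W\zeta_j=0$ and Lemma \ref{corr} give
\[
(a_j+\mu_j)\int\phi_j^2\zeta_j=-\int_0^\infty H_j'\zeta_j\,dr=\int_0^\infty H_j\zeta_j'\,dr\le0.
\]
There is no boundary term, because $H_j(\infty)=0$ and $|\zeta_j|$ is eventually nondecreasing, so that $|H_j\zeta_j|(R)\le\int_R^\infty|H_j'\zeta_j|\,dr\to0$. Some $\zeta_j$ is not constant, and for it the inequality is strict. So the left side of \eqref{key} is positive, a contradiction.
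\end{proof}

\subsection{Continuation}

\begin{proof}[Proof of Theorem \ref{T1}]
If all $a_j=1$, then $(-\Delta+1+c_{jk})(\phi_j-\phi_k)=0$. So all components coincide, and there is exactly one positive radial solution by \cite{K}. We join a given $a$ to $(1,\dots,1)$ by a segment $a(s)$, $0\le s\le1$.

Let $\phi$ be a positive radial solution for some $s$. By Proposition \ref{nondeg} and the implicit function theorem in $H^1_{\rm rad}$, it lies on a locally unique $C^1$ branch of solutions. We check that a solution $\psi$ near $\phi$ is positive. Let $\Omega=\{\min_j\psi_j<0\}$. Testing the equations with $\psi_j^-$ gives
\[
\|\psi^-\|_{H^1}^2\le C\int_\Omega|\psi|^{N-2}|\psi^-|^2\le C\|\psi\|_{L^N(\Omega)}^{N-2}\|\psi^-\|_{H^1}^2.
\]
As $\psi\to\phi$, the measure of $\Omega$ in each ball tends to zero, and so $\|\psi\|_{L^N(\Omega)}\to0$. Hence $\psi\ge0$, and $\psi>0$ by the maximum principle.

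Along a branch, the action
\[
\mathcal I=\frac12\sum_j\int(|\nabla\phi_j|^2+a_j\phi_j^2)-\int W=\Big(\frac12-\frac1N\Big)\sum_j\int(|\nabla\phi_j|^2+a_j\phi_j^2)=\frac{N-2}2\int W
\]
satisfies $|d\mathcal I/ds|=\frac12|\sum_ja_j'(s)\int\phi_j^2|\le C\mathcal I$. So the branch is bounded in $H^1$ and $\int W$ stays away from zero. An $H^1$-bounded family of radial nonincreasing functions is precompact in $L^N$. By the equation, the branch is then precompact in $H^1$, and its limit points are positive solutions. Therefore each branch extends to $[0,1]$. By local uniqueness, distinct branches do not meet. Thus the number of positive radial solutions does not depend on $s$, and it equals one.
\end{proof}

\section{Variational characterization and special solutions}

\subsection{Variational characterization}

From $I'(Q)Q=0$ and $\cV_x(Q)=0$ we get $K(Q)=\frac d2P(Q)$ and $M(Q)=\frac{6-d}2P(Q)$.

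\begin{lemma}\label{GN}
Let $d\le5$. For all $u\in\cH$,
\[
P(u)\le\frac{\|u\|^3}{3\|Q\|},\qquad P(u)\le P(Q)\Big(\frac{M(u)}{M(Q)}\Big)^{\frac{6-d}4}\Big(\frac{K(u)}{K(Q)}\Big)^{\frac d4}.
\]
If $\|g_n\|\to\|Q\|$ and $P(g_n)\to P(Q)$, then $\rho(g_n)\to0$.
\end{lemma}

\begin{proof}
Let $C_*$ be the supremum of $P$ on the unit sphere. By Lieb's lemma \cite{Lieb}, a maximizing sequence has a weak limit $v\ne0$ after translations and extraction. The Brezis--Lieb splitting gives $C_*\le C_*(\|v\|^3+(1-\|v\|^2)^{3/2})$. Hence $\|v\|=1$ and the convergence is strong.

The vector $(|v_j|)_j$ is also a maximizer, so a multiple of it is a positive solution of (gNLS). By Theorem \ref{T1} this solution is a translate of $Q$. Since $\|\nabla v_j\|_{L^2}=\|\nabla|v_j|\|_{L^2}$ and $|v_j|>0$, each $v_j$ has a constant phase $\theta_j$. Maximality forces $\theta_3=\theta_1+\theta_2$. Thus $\|Q\|v\in\cO$, which proves the first and last claims. For the second, apply the first to $\mu u(\lambda\,\cdot)$, with $\mu,\lambda$ chosen so that $M=M(Q)$ and $K=K(Q)$.
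\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
By Lemma \ref{GN} and the conservation laws, solutions are global and bounded. The function $k\mapsto k-2P(Q)(k/K(Q))^{d/4}$ is coercive, and it takes its minimum $E(Q)$ only at $k=K(Q)$. Let $u^n$ be solutions with $\rho(u^n(0))\to0$, and let $t_n$ be arbitrary. Then $M(u^n)\to M(Q)$ and $E(u^n)\to E(Q)$. Hence $K(u^n(t_n))\to K(Q)$ and $P(u^n(t_n))\to P(Q)$, and so $\rho(u^n(t_n))\to0$.
\end{proof}

From now on $d=5$, so that $K(Q)=5E(Q)=5M(Q)$. By Lemma \ref{GN},
\begin{equation}\label{well}
\|u\|\le\|Q\|\ \Longrightarrow\ I(u)\ge\tfrac16\|u\|^2,\qquad\quad\|u\|=\|Q\|,\ I(u)\le I(Q)\ \Longrightarrow\ u\in\cO.
\end{equation}
Consequently the set
\[
\cK=\{u\in\cH:I(u)\le I(Q),\ \|u\|\le\|Q\|\}
\]
is invariant under the flow, and solutions in it are global. For normalized $u$ we put
\[
\delta(u)=K(Q)-K(u)=\|Q\|^2-\|u\|^2.
\]
Then
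\begin{equation}\label{Gdelta}
G(u)=\tfrac12\delta(u)+\tfrac52\big(E(u)-E(Q)\big).
\end{equation}
If $E(u)\le E(Q)$ and $\delta(u)=0$, then $u\in\cO$ by \eqref{well}. This proves Theorem \ref{T3} (2). It also shows that the sign of $\delta$ is constant along normalized solutions with $E\le E(Q)$.

\subsection{Coercivity}

Let $L=I''(Q)$. It acts on real and imaginary parts separately. On real parts it is the operator $L_+$ of Theorem \ref{T1}, up to constant factors in the components. On imaginary parts, for real $\zeta_j\in C_c^\infty$ and $h_j=iQ_j\zeta_j$,
\[
\langle Lh,h\rangle=\sum_j\kappa_j\int Q_j^2|\nabla\zeta_j|^2+\int Q_1Q_2Q_3(\zeta_1+\zeta_2-\zeta_3)^2.
\]
By Fatou's lemma this holds with $\ge$ for all imaginary $h\in\cH$. Thus $L$ has one negative direction, and $\ker L$ is the tangent space of $\cO$ at $Q$. With respect to $(\cdot,\cdot)$, $L$ is a compact perturbation of the identity, and $\langle LQ,h\rangle=-(Q,h)$. If $h^\perp$ denotes the component of $h$ orthogonal to $\ker L$, it follows that
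\begin{equation}\label{coer}
\langle Lh,h\rangle\ge c\|h^\perp\|^2-C(h,Q)^2.
\end{equation}

\begin{lemma}\label{dist}
If $u$ is normalized, $\eps\ge0$ and $E(u)\le E(Q)+\eps^2$, then $\rho(u)\le C(|\delta(u)|+\eps)$.
\end{lemma}

\begin{proof}
Since $\rho\le C(1+|\delta|)$, we may assume that $|\delta|+\eps$ is small. Then $\rho$ is small by Lemma \ref{GN}. By symmetry we may assume that $Q$ is a nearest point of $\cO$. So $h=u-Q$ satisfies $h=h^\perp$ and $\|h\|=\rho$. Now
\[
\eps^2\ge E(u)-E(Q)=\langle Lh,h\rangle-2P(h),\qquad-\delta=2(h,Q)+\|h\|^2.
\]
By \eqref{coer}, $\rho^2\le C(\eps^2+\delta^2+\rho^3)$.
\end{proof}

\subsection{Construction of the special solutions}

The function $w=e^{-i\omega t}u$ solves $i\partial_tw=I'(w)$, and each $q\in\cO$ is an equilibrium of this equation. Since the flow is smooth,
\begin{equation}\label{lip}
\|w(t+s)-q\|\le C\|w(t)-q\|\qquad(|s|\le2,\ q\in\cO)
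\end{equation}
whenever the right side is small. The linearized equation is $\partial_th=-iLh$. It conserves $\langle Lh,h\rangle$ and $m(h):=\frac12M'(Q)h$.

We use the exponential trichotomy of Lin--Zeng \cite{LZ}. It applies to $\partial_th=JLh$ on a real Hilbert space, where $J$ is anti-self-dual, $L$ is bounded and symmetric with finite-dimensional kernel and finite Morse index $n^-(L)$, and $L$ is uniformly positive on a closed complement of its negative and null spaces. It gives an invariant splitting $E^s\oplus E^c\oplus E^u$ with $\dim E^s=\dim E^u\le n^-(L)$. The flow decays exponentially on $E^s$ as $t\to\infty$ and on $E^u$ as $t\to-\infty$, and it grows at most polynomially on $E^c$. In our case $J=-i$ and $n^-(L)=1$.

\begin{lemma}\label{eig}
We have $E^s=\R Y$, where $-iLY=-e_0Y$, $e_0>0$, $m(Y)=0$ and $(Y,Q)=1$.
\end{lemma}

\begin{proof}
Let $Z=\frac52Q+x\cdot\nabla Q$. By scaling, $\langle LZ,h\rangle=-2m(h)-\frac12(Q,h)$. Also $\int Z_jQ_j=0$ for each $j$, and $(Z,Q)=K(Q)$. Let $h(t)$ be the linearized solution with $h(0)=Z$. Then $m(h)=0$ and $\langle Lh,h\rangle=-\frac12K(Q)$ for all $t$. By \eqref{coer} and continuity, $(h,Q)\ge c(1+\|h^\perp\|)$.

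The functional $\beta(h)=\sum_j\int Z_j\im h_j$ vanishes on $\ker L$. Hence
\[
\frac d{dt}\beta(h)=-\langle LZ,h\rangle=\tfrac12(h,Q)\ge c(1+|\beta(h)|).
\]
So $h$ grows exponentially, and $\dim E^s=\dim E^u=1$. If $Y$ spans $E^s$, the conservation laws give $m(Y)=\langle LY,Y\rangle=0$. As $Y\notin\ker L$, \eqref{coer} gives $(Y,Q)\ne0$, and we normalize $Y$.
\end{proof}

\begin{proposition}\label{special}
There are normalized radial solutions $Q^\pm$ with the properties displayed in Theorem \ref{T2}. Let $u$ be a normalized forward global solution with $E(u)\le E(Q)$, $\delta(u)\ne0$ and
\begin{equation}\label{expo}
\int_t^\infty|\delta(u(s))|\,ds\le Ce^{-ct}\qquad(t\ge0)
\end{equation}
for some $c,C>0$. Then, up to translations and phase rotations, $u=Q^-$ if $\delta>0$, and $u=Q^+$ if $\delta<0$.
\end{proposition}

\begin{proof}
The time-one map for $w$ is smooth and fixes $Q$. The spectrum of its derivative consists of the simple eigenvalue $e^{-e_0}$ and a subset of $\{|z|\ge1\}$. Let $0<c<e_0$. By the strong stable manifold theorem \cite[\S5]{HPS}, the data for which $\sup_{t\ge0}e^{ct}\|w(t)-Q\|$ is small form a $C^1$ curve $\Gamma$ through $Q$, tangent to $Y$. The curves for different $c$ are nested, so they agree near $Q$. Thus every $w$ that converges exponentially to $Q$ lies on $\Gamma$ for large $t$.

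Points of $\Gamma$ have the same $M$ and $E$ as $Q$. Since $(Y,Q)\ne0$, $\delta$ is a coordinate on $\Gamma$ near $Q$. Let $Q^-$ and $Q^+$ start at points of $\Gamma$ with $\delta>0$ and $\delta<0$ respectively. An exponentially converging $w$ with $\delta\ne0$ takes all small values of $\delta$ of one sign. So it is a time translate of $e^{-i\omega t}Q^-$ or of $e^{-i\omega t}Q^+$. Orthogonal transformations of $x$ preserve $\Gamma$ and $\delta$, so $Q^\pm$ and $Y$ are radial. In the same way their first two components agree if $\kappa_1=\kappa_2$ and $\omega_1=\omega_2$.

Now assume \eqref{expo}. By Lemma \ref{dist} there are $t_n\in[n,n+1]$ and $q_n\in\cO$ with $\|w(t_n)-q_n\|\le Ce^{-cn}$. By \eqref{lip}, this bound extends to $[t_n,t_n+2]$. Hence $\|q_{n+1}-q_n\|\le Ce^{-cn}$, and $w$ converges exponentially to a point of $\cO$. By symmetry we may take this point to be $Q$.
\end{proof}

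\section{Scattering}

\subsection{Existence and compactness of a critical solution}

Let
\[
I_c=\inf\{I(u):u\text{ is a solution in }\cK\text{ that does not scatter forward}\}.
\]
By \eqref{well} and Proposition \ref{cauchy}, $0<I_c\le I(Q)$. We call a solution \emph{critical} if it attains this infimum.

\begin{lemma}\label{PS}
Let $u^n$ be solutions that do not scatter forward, with $\limsup I(u^n)\le I_c$ and $\limsup\|u^n(0)\|\le\|Q\|$. Then a critical solution exists. Suppose also that the $S$ norms of $u^n$ over negative times are bounded away from zero. Then a subsequence of translates of $u^n(0)$ converges in $\cH$ to the data of a critical solution.
\end{lemma}

\begin{proof}
Apply Proposition \ref{profile} to $u^n(0)$. Let $v^j$ be a solution with $\|v^j(-t_n^j)-U(-t_n^j)\varphi^j\|\to0$. If $|t_n^j|\to\infty$, then $I(v^j)=\frac12\|\varphi^j\|^2$. Hence
\begin{equation}\label{dec}
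I_c\ge\lim I(u^n)=\sum_jI(v^j)+\frac12\Big(\lim\|u^n(0)\|^2-\sum_j\|\varphi^j\|^2\Big).
\end{equation}
By \eqref{well} all terms on the right are nonnegative. It follows that each $v^j$ lies in $\cK$.

Suppose that all $v^j$ scatter forward. Put $v_n^j=v^j(t-t_n^j,x-x_n^j)$, $\tilde u_n=\sum_{j\le J}v_n^j$ and $S=S([0,\infty))$. Each $B_j=\sup_n\|v_n^j\|_S$ is finite, because $v^j$ also scatters backward when $t_n^j\to+\infty$. By Proposition \ref{cauchy} (2), $\sum_jB_j^2<\infty$. In $S$ we have
\[
\tilde u_n=U(t)\big(u^n(0)-r_n^J\big)+\sum_{j\le J}\mathcal Df(v_n^j)+o(1).
\]
By \eqref{lin}, $\limsup_n\|\tilde u_n\|_S$ is bounded uniformly in $J$. Moreover,
\[
\|\tilde u_n-U(t)u^n(0)-\mathcal Df(\tilde u_n)\|_S\le\|U(t)r_n^J\|_S+C\sum_{j\ne k}\big\||v_n^j||v_n^k|\big\|_{L^3L^{3/2}}+o(1).
\]
The products tend to zero because the parameters diverge. For large $J$ and $n$, Proposition \ref{cauchy} (3) then shows that $u^n$ scatters, a contradiction.

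So some profile, say $v^1$, does not scatter forward, and $I(v^1)\ge I_c$. By \eqref{dec}, $v^1$ is critical, the other profiles vanish, and $\|u^n(0)\|\to\|\varphi^1\|$. Thus $U(t_n^1)u^n(0,\cdot+x_n^1)\to\varphi^1$ strongly. We cannot have $t_n^1\to-\infty$, since then $v^1$ would scatter forward. If $t_n^1\to+\infty$, then $\|U(t)u^n(0)\|_{S((-\infty,0])}\to0$. By Proposition \ref{cauchy} (2) this contradicts the additional assumption.
\end{proof}

We call a nonzero solution \emph{compact on $J$} if every sequence $u(\tau_n)$ with $\tau_n\in J$ has a subsequence that converges after translations.

\begin{corollary}\label{crit}
A critical solution exists, and every critical solution is compact on $[0,\infty)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{PS} first to a minimizing sequence for $I_c$, and then to $u^n=u(\tau_n+\cdot)$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
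Let $u$ be compact on $J$, where $J=[0,\infty)$ or $J=\R$.
\begin{itemize}
\item[(1)] If $u$ lies in $\cK$, then $I(u)=I(Q)$ and $\widetilde P(u)=0$.
\item[(2)] If $u$ is normalized, $E(u)=E(Q)$ and $\widetilde P(u)=0$, then \eqref{expo} holds. If moreover $J=\R$, then $\delta(u)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For integers $n\in J$, let $x(n)$ maximize $y\mapsto\int_{|x-y|<1}|u(n)|^2$. Then $\{u(n,\cdot+x(n))\}$ is precompact. By continuity of the flow, so is $\{u(n+s,\cdot+x(n)):0\le s\le1\}$. Since $M(u)>0$, this forces $x(n+1)-x(n)$ to be bounded. Linear interpolation gives a Lipschitz path $x(t)$ such that $v(t)=u(t,\cdot+x(t))$ has a compact closure $\mathcal C$.

Let $\Pi$ be an orthogonal projection in $\R^5$ with $\Pi\widetilde P(u)=0$. Consider the bounded function $A(t)=\int\Pi\nabla\chi_R\cdot p(v(t))$. By \eqref{vir} and $\Pi\widetilde P=0$, for almost every $t$,
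\[
A'=\cV_{\Pi x}(v)+\mathcal E(v),\qquad\mathcal E(v)=\cV_{\Pi Y_R}(v)-\int\big((x'(t)\cdot\nabla)\Pi Y_R\big)\cdot p(v).
\]
The functional $\mathcal E$ vanishes on $\cO\cup\{0\}$. So for $q$ in this set,
\begin{equation}\label{err}
|\mathcal E(v)|\le C\big(\|v\|_{H^1(|x|>R)}+\|q\|_{H^1(|x|>R)}\big)\|v-q\|.
\end{equation}
If $v\in\mathcal C$ and $\rho(v)$ is small, we take for $q$ a nearest point of $\cO$. These points lie in a fixed compact set. Otherwise we take $q=0$. The functional defining $A$ also vanishes on $\cO\cup\{0\}$. Thus, uniformly in $t$,
\begin{equation}\label{err2}
|\mathcal E(v)|\le o_R(1)\rho(v),\qquad|A|\le C_R\,\rho(v),
\end{equation}
where $o_R(1)\to0$ as $R\to\infty$.

(1) Take $\Pi$ of rank four and put $K_\perp(v)=\sum_j\kappa_j\|\Pi\nabla v_j\|_{L^2}^2$. Then $\cV_{\Pi x}=2(K_\perp-2P)$. If this were positive on $\mathcal C$, we would have $A'\ge c>0$ for large $R$, which is impossible. So $K_\perp(v)\le2P(v)$ for some $v\in\mathcal C$. As in \cite{IN}, let $v^\lambda=\lambda^2v((1-\Pi)x+\lambda\Pi x)$. Then
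\[
\|v^\lambda\|^2=\|v\|^2+(\lambda^2-1)K_\perp(v),\qquad I(v^\lambda)=I(v)+\tfrac12(\lambda^2-1)\big(K_\perp(v)-2P(v)\big).
\]
Choose $\lambda\ge1$ with $\|v^\lambda\|=\|Q\|$. Since $I(v^\lambda)\le I(v)\le I(Q)$, \eqref{well} gives $v^\lambda\in\cO$. Hence $I(v)=I(Q)$ and $\widetilde P(v)=0$. Both $I$ and $\widetilde P$ are constant on $\mathcal C$.

(2) Assume $\delta\ne0$, take $\Pi=1$ and put $B=A\sgn\delta$. By \eqref{Gdelta}, \eqref{err2} and Lemma \ref{dist}, for a fixed large $R$,
\[
B'\ge\tfrac14|\delta|\ge c|B|.
\]
As $B$ is bounded, this forces $B\le0$. Hence $|B(t)|\le e^{-c(t-s)}|B(s)|$ for $s\le t$, and $\int_t^\infty|\delta|\le4|B(t)|$. If $J=\R$, letting $s\to-\infty$ gives $B=0$, and so $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (1) and of the scattering of $Q^-$]
By Corollary \ref{crit} and Proposition \ref{rigid} (1), $I_c=I(Q)$. Let $u$ be normalized with $E(u)\le E(Q)$ and $\delta>0$. Then $u$ lies in $\cK$. If it does not scatter forward, it is critical. So $E(u)=E(Q)$, $u$ is compact on $[0,\infty)$ and $\widetilde P(u)=0$. By Propositions \ref{rigid} (2) and \ref{special}, $u=Q^-$ up to the symmetries. The backward direction follows by time reversal.

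If $Q^-$ did not scatter backward, it would be compact on $\R$. Proposition \ref{rigid} (2) would then give $\delta=0$, which is false.
\end{proof}

\section{Blowing-up or growing-up}

\subsection{Radial solutions}

In this subsection and in Section 7, $A(t)=\int\nabla\chi_R\cdot p(u(t))$.

\begin{lemma}\label{rad}
There are $R,C_1,\eta_0>0$ with the following property. Let $u$ be a normalized radial solution with $E(u)\le E(Q)+\eps^2$, where $0\le\eps\le\frac1{20}$.
\begin{itemize}
\item[(1)] We have $|A|\le C_1(|\delta|+\eps)$ and $A^2\le C_1(1+|\delta|)$.
\item[(2)] If $|\delta|>\eps$, and if $\delta<0$ or $\rho\le\eta_0$, then $A'\sgn\delta\ge\frac14|\delta|$.
\item[(3)] If $\delta<0$ and $A<-2C_1\eps$ at some time, then $u$ blows up forward.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (2). Here $\rho\le C|\delta|$ by Lemma \ref{dist}, and
\[
A'=\tfrac12\delta+\tfrac52\big(E(u)-E(Q)\big)+\cV_{Y_R}(u).
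\]
Let $\rho\le\eta_0$. Then $|E(u)-E(Q)|\le C\rho^2$. As $u$ is radial, its nearest points in $\cO$ lie in a fixed compact set. As in \eqref{err}, $|\cV_{Y_R}(u)|\le C(o_R(1)+\rho)\rho$. The claim follows for small $\eta_0$ and large $R$.

Now let $\rho>\eta_0$ and $\delta<0$. Then $|\delta|\ge c\eta_0$. By \eqref{ext} and the radial Sobolev inequality,
\[
\cV_{Y_R}(u)\le CR^{-2}\big(1+K(u)^{1/4}\big)\le\tfrac18|\delta|
\]
for large $R$. Also $\frac52\eps^2\le\frac18|\delta|$. This proves (2), and we fix $R$.

For (1), the Cauchy--Schwarz inequality gives $A^2\le CK(u)$. This gives the second bound, and the first when $|\delta|\ge1$. When $|\delta|\le1$ we use $|A|\le C\rho$ and Lemma \ref{dist}.

For (3), note that $A<-2C_1\eps$ implies $|\delta|\ge|A|/(2C_1)>\eps$. So $\delta$ stays negative and $A$ keeps decreasing. In particular $|\delta|$ is bounded below, and $A^2\le C|\delta|\le-4CA'$. A negative function cannot satisfy this on a half-line.
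\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (3) for radial data and of the blowing-up of $Q^+$]
Let $u$ be normalized, radial and forward global, with $E(u)\le E(Q)$ and $\delta<0$. By Lemma \ref{rad} with $\eps=0$, we have $A\ge0$ and $A'\le-\frac14|\delta|\le-cA$. This gives \eqref{expo}, so $u=Q^+$ up to the symmetries. For $u=Q^+$, the function $A$ is nonnegative and strictly decreasing, so $A(0)>0$. Time reversal changes the sign of $A$. By Lemma \ref{rad} (3), $Q^+$ blows up backward. This completes the proof of Theorem \ref{T2}.
\end{proof}

\subsection{The mass-resonant case}

Assume (MR). Then the density $\mathfrak m=\sum_j\kappa_j^{-1}|u_j|^2$ satisfies $\partial_t\mathfrak m+2\dv p(u)=0$. The next lemma is the argument of Du--Wu--Zhang \cite{DWZ}, as used in \cite{H}.

\begin{lemma}\label{DWZ}
If a nonzero solution is bounded in $\cH$ on $[0,\infty)$ and $G(u(0))\le0$, then $I(u)\ge I(Q)$.
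\end{lemma}

\begin{proof}
Suppose $I(u)<I(Q)$. Since $M(Q)=E(Q)$, this implies $M(u)E(u)<M(Q)E(Q)$. Lemma \ref{GN} and $G\le0$ give $MK\ge M(Q)K(Q)$ at $t=0$. After normalization, $E(u)<E(Q)$ and $\delta<0$ for all $t$. So $G\le-c<0$ by \eqref{Gdelta}.

The continuity equation gives $\int_{|x|>R}\mathfrak m(t)\le o_R(1)+Ct/R$. Let $V=\int\chi_R\mathfrak m$. By interpolation and \eqref{ext}, there is $\gamma>0$ such that $V''=2\cV_{\nabla\chi_R}\le-c$ on $[0,\gamma R]$ for all large $R$. By dominated convergence, $V(0)=o(R^2)$ and $V'(0)=o(R)$. Hence $V(\gamma R)<0$ for large $R$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (3) under (MR)]
Let $u$ be normalized and bounded on $[0,\infty)$, with $E(u)\le E(Q)$ and $\delta<0$. We must show that $u=Q^+$ up to the symmetries. We have $G<0$, so $E(u)=E(Q)$ by Lemma \ref{DWZ}.

The Galilean transformation $u_j\mapsto e^{i(\xi\cdot x-t|\xi|^2)/\kappa_j}u_j(t,x-2t\xi)$ preserves $M$ and $P$, and it adds $2\xi\cdot\widetilde P+|\xi|^2\int\mathfrak m$ to $K$. If $\widetilde P\ne0$, we could lower both $I$ and $G$, contrary to Lemma \ref{DWZ}. So $\widetilde P(u)=0$.

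Next we show that $u$ is compact on $[0,\infty)$. Apply Proposition \ref{profile} to $u(\tau_n)$, and keep only the nonzero profiles with $t_n^j\equiv0$. There is at least one, since $5P(u(\tau_n))\ge2K(Q)$. For each of them, a subsequence of $u(\tau_n+t,\cdot+x_n^j)$ converges weakly to a solution in $L^\infty([0,\infty);\cH)$ with data $\varphi^j$. Such solutions are unique by the first estimate in \eqref{lin}, so this is the strong solution. By Lemma \ref{DWZ}, $G(\varphi^j)\le0$ implies $I(\varphi^j)\ge I(Q)$. If instead $G(\varphi^j)>0$, then $E(\varphi^j)>0$ and $I(\varphi^j)>0$. Now
\[
\sum_jG(\varphi^j)\le0,\qquad I(Q)=\sum_jI(\varphi^j)+\frac12\Big(\lim\|u(\tau_n)\|^2-\sum_j\|\varphi^j\|^2\Big).
\]
So there is exactly one profile, and its norm is $\lim\|u(\tau_n)\|$. This proves compactness. Propositions \ref{rigid} (2) and \ref{special} give $u=Q^+$ up to the symmetries.

Finally, suppose that $xu_0\in L^2$ and that $u$ is only known to be forward global. Then $\frac{d^2}{dt^2}\int|x|^2\mathfrak m=4G\le2\delta<0$. A nonnegative concave function on a half-line is nondecreasing, so $\int_0^\infty|\delta|<\infty$. By Lemma \ref{dist}, $\rho(u(t_n))\to0$ for some $t_n\in[n,n+1]$. By \eqref{lip}, $u$ is bounded, and the previous case applies.
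\end{proof}

\section{Dynamics above the ground state}

\subsection{Leaving the ground state}

Fix $0<\eta\le\eta_0$ so small that \eqref{lip} applies when $\rho\le\eta$, and that $\|u\|_{L^3}$ is bounded below on $\{\rho\le\eta\}$. Then (S), (B) and (T) exclude each other.

\begin{lemma}\label{exit}
Let $u^n$ be normalized radial solutions with $\rho(u^n(0))\to0$. Suppose that $\rho(u^n(t))$ first reaches $\eta$ at $\tau_n>0$. Then for large $n$ we have $\delta(u^n(\tau_n))\ne0$. If it is negative, $u^n$ blows up forward. If it is positive, $u^n$ scatters forward.
\end{lemma}

\begin{proof}
Choose $\eps_n\to0$ with $E(u^n)\le E(Q)+\eps_n^2$ and $|\delta(u^n(0))|\le\eps_n$. By \eqref{lip}, $\tau_n\to\infty$ and $\rho\ge c\eta$ on $[\tau_n-1,\tau_n]$. By Lemma \ref{dist}, $|\delta|\ge c\eta$ there. Let $s_n$ be the last time before $\tau_n$ with $|\delta|\le\eps_n$.

Suppose $\delta(u^n(\tau_n))<0$. By Lemma \ref{rad} (1) and (2) on $[s_n,\tau_n]$, we have $A(\tau_n)\le2C_1\eps_n-c\eta$. So Lemma \ref{rad} (3) applies for large $n$.

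Suppose that along a subsequence $\delta(u^n(\tau_n))>0$ and $u^n$ does not scatter forward. By Lemma \ref{PS}, with $I_c=I(Q)$, translates of $u^n(\tau_n)$ converge to $v(0)$, where $v$ is a normalized critical solution with $\delta>0$. By continuity of the flow, $\rho(v(t))\le\eta$ for all $t\le0$. So $v$ scatters in neither direction, contrary to Theorems \ref{T2} and \ref{T3}.
\end{proof}

\subsection{Trichotomy}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that no $\eps$ gives the trichotomy. Then there are normalized radial forward global solutions $u^n$ with $E(u^n)\le E(Q)+o(1)$ that do not scatter forward, and for which $\rho\ge\eta$ at arbitrarily large times. By Lemma \ref{exit}, applied to time translates, $\inf_{t\ge0}\rho(u^n(t))$ is bounded away from zero for large $n$. By Lemma \ref{dist}, $|\delta(u^n(t))|\ge c>0$ for all $t\ge0$ and all large $n$.

If $\delta<0$, then $A\to-\infty$ by Lemma \ref{rad} (2), and $u^n$ blows up by Lemma \ref{rad} (3). So $\delta\ge c$. Choose $t_n$ with $\|u^n\|_{S([0,t_n])}\ge1$. By Lemma \ref{PS}, translates of $u^n(t_n)$ converge along a subsequence to the data of a normalized critical solution $v$. It satisfies $\delta(v(t))\ge c$ for all $t\ge0$. This contradicts Corollary \ref{crit} and Proposition \ref{rigid}, and proves the trichotomy.

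It remains to exhibit the nine combinations. The solutions $e^{i\omega t}Q$, $Q^\pm$ and their time reversals give the five that involve (T). By Theorem \ref{T3}, normalized radial data with small $K$ scatter in both directions, and those with $E<0$ blow up in both.

For the last two, let $u^\alpha$ have data $b_\alpha\big(Q+\alpha(\overline Y-Y)\big)$, where $\alpha$ is small and $b_\alpha=1+O(\alpha^2)$ makes it normalized. Then $E(u^\alpha)\le E(Q)+\eps_\alpha^2$ with $\eps_\alpha=C|\alpha|$. The linearized solution with data $\overline Y-Y$ is $e^{e_0t}\overline Y-e^{-e_0t}Y$. So, for fixed $T$,
\[
\delta(u^\alpha(t))=-4\alpha\sinh(e_0t)+O(\alpha^2),\qquad\rho(u^\alpha(t))=O(|\alpha|)\qquad(0\le t\le T).
\]
Take $T$ large and then $\alpha\ne0$ small. Lemma \ref{rad} (1) and (2) on $[T/2,T]$ give
\[
A(T)\sgn\delta\ge|\alpha|\big(ce^{e_0T}-Ce^{e_0T/2}\big)>2C_1\eps_\alpha.
\]
If $\alpha>0$, then $\delta<0$, and $u^\alpha$ blows up forward by Lemma \ref{rad} (3).

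Let $\alpha<0$. After time $T$, and as long as $\rho\le\eta$, Lemma \ref{rad} gives $\delta\ge A/(2C_1)>\eps_\alpha$ and $A'\ge A/(8C_1)$. Since $A$ is bounded on $\{\rho\le\eta\}$, the solution reaches $\rho=\eta$ with $\delta>0$. By Lemma \ref{exit}, it scatters forward if $|\alpha|$ is small.

Since $u^{-\alpha}$ is the time reversal of $u^\alpha$, these solutions give the two remaining combinations.
\end{proof}

\end{document}
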